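\documentclass[fleqn,12pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rla}{\mathfrak{r}}
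\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Hopf bifurcations of rimming flows\\ via artificial damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karabash, Lienstromberg, and Vel\'azquez proved that the steady state of a thin
film inside a rotating cylinder loses its stability through Hopf bifurcations
along an analytic curve in the plane of two small parameters, which measure
gravity and hydrostatic pressure. We give a short proof of this theorem. After
an unknown damping is added to the equation, the implicit function theorem,
applied at the constant film, produces the critical eigenvalues and the periodic
solutions together. No Hopf-bifurcation theorem is used. We also correct the
slope of the bifurcation curve at the origin, which equals $1$ for every value
of the surface tension.
\end{abstract}

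\section{Introduction}

A rimming flow is the motion of a viscous layer carried around the inside of a
rotating horizontal cylinder. Its stability depends delicately on the terms kept
in the lubrication approximation. With hydrostatic pressure but no surface
tension, the eigenmodes are neutrally stable, although other disturbances
explode \cite{BOS03}. Benilov, Kopteva, and O'Brien \cite{BKO05} found that
surface tension damps most of the modes, but destabilizes some of them for
certain parameters. For the analysis of related capillary models we refer to
\cite{JLV26,JLLV26}, and for an asymptotic and numerical study of Hopf
bifurcations of partially wetting films to \cite{LRTT16}.

We consider the model of \cite{BKO05} in the scaling of Karabash, Lienstromberg,
and Vel\'azquez \cite{KLV24}:
\begin{gather}
 \pa_t h+\pa_\theta\, q(h;\ep)=0,\qquad \theta\in S^1=\R/2\pi\Z, \label{e:PDE}\\
 q(h;\ep)=h+h^3\Bigl(Bh+\ep_2\sin(\theta)\,\pa_\theta h
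   -\frac{\ep_1}{3}\cos\theta\Bigr),
 \qquad B=b(\pa_\theta+\pa_\theta^3). \label{e:q}
\end{gather}
Here $h$ is the film thickness and $b>0$ measures surface tension. The components
of the small parameter $\ep=(\ep_1,\ep_2)$ measure gravity and hydrostatic
pressure.

The main theorem of \cite{KLV24} says that an analytic curve divides a corner of
the quadrant $\{\ep_1,\ep_2\ge0\}$ into a stable and an unstable region, and that
periodic solutions branch off on every path crossing the curve nontangentially.
The proof given there is the only one we know. It uses multi-parameter
perturbation theory to construct the critical eigenvalues, and Newton diagrams
or Puiseux series to find where they are purely imaginary. The periodic
solutions then come from an abstract theory of Hopf-bifurcation manifolds, which
rests on a modification of the proof of Kielh\"ofer's Hopf theorem
\cite[Theorem I.8.2]{K04}.

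All linear operators of the problem are explicit Fourier multipliers at $\ep=0$.
A Hopf theorem cannot be applied there, because the real part of the critical
eigenvalues has zero gradient. Our observation is that the whole construction can
nevertheless be carried out at this point. The main steps are as follows.
\begin{itemize}
\item We add a term $\mu u$ to the equation for the deviation $u$ from the steady
state, and ask which damping $\mu$ sustains an oscillation of a given amplitude
$a$. This problem is nondegenerate at $(a,\ep)=(0,0)$ and defines an analytic
function $\mu(a,\ep)$, see Proposition \ref{p:damped}.
\item The value $\mu(0,\ep)$ is the real part of the critical eigenvalues. Its
quadratic part comes from the coupling of two Fourier modes and is obtained
directly as a product of two linear factors, see \eqref{e:r}.
\item The small periodic solutions are the zeros of $\mu$. Hence the bifurcation
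on a path $\Ecal$ reduces to the scalar equation $\mu(a,\Ecal(s))=0$.
\end{itemize}
We obtain all three theorems of \cite[Section 2]{KLV24}, including the regularity,
symmetry, and uniqueness of the periodic branch, and for $C^1$-paths instead of
$C^3$-paths. One constant in \cite{KLV24} has to be corrected, see Remark
\ref{r:slope}. The abstract theory of \cite[Section 3]{KLV24} is neither needed
nor reproved.

The individual devices have a long history. Division by the amplitude goes back
to Hopf \cite{H42} and, in infinite dimensions, to Crandall and Rabinowitz
\cite{CR77}. Closest to our setting is Kawanago \cite{Ka18}, who combines it with
Fourier series in time in Hilbert spaces. These works solve for the physical
parameter at a point where the eigenvalues cross transversally. An artificial
dissipation that must vanish in the end is known from the derivation of
Lyapunov's center theorem from Hopf's theorem \cite{AY78,S76}. Describing cycles
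by one scalar equation is standard for degenerate Hopf bifurcations \cite{GL81}.
From \cite{KLV24} we keep the construction of the steady states, the restriction
to fixed mass, and the use of the principle of linearized stability \cite{L12}.
Apart from this principle, which is stated in Section \ref{ss:HB}, we use only
the implicit function theorem (for its real analytic version see
\cite[Chapter 4]{BT03}) and basic facts about resolvents.

\medskip
\noindent\textbf{Notation.}
We write $\Hcal^k$ for the $L^2$-based Sobolev spaces and
$(f|g)=\frac1{2\pi}\int_0^{2\pi}f\overline g\dd\theta$. The subspaces of real
functions with zero mean in $\Hcal^4(S^1)$ and $L^2(S^1)$ are denoted by $X$ and
$Z$, respectively. Spectral notions refer to their complexifications. We use the
orthonormal basis $e_n(\theta)=\ee^{-\ii n\theta}$, $n\in\Z$ (note the sign), so
that
\begin{equation}\label{e:symbols}
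 -\pa_\theta e_n=\ii n\,e_n,\qquad Be_n=\ii b(n^3-n)\,e_n .
\end{equation}
Positive constants $c$ and $C$ depend only on $b$ and may change from line to
line.

\section{Main results}

Let $b>0$ be fixed. The theorems below carry the same numbers as their
counterparts in \cite{KLV24}. The first one provides the steady states with
flux $1$.

\begin{theorem}\label{t:steady}
There are $\delta_0,\delta_1>0$ such that, for $|\ep|<\delta_0$, the equation
$q(H;\ep)=1$ has exactly one solution $H=H(\ep)$ with
$\|H-1\|_{\Hcal^4}<\delta_1$. This solution is strictly positive, the map
$\ep\mapsto H(\ep)\in\Hcal^4(S^1)$ is real analytic, and
\begin{equation}\label{e:H}
 H(\ep)=1+\frac{\ep_1}{3}\cos\theta+O(|\ep|^2).
\end{equation}
\end{theorem}

The proof is in Section \ref{s:steady}.

Equation \eqref{e:PDE} conserves the mass $(h|1)$. Its solutions with the same
mass as $H(\ep)$ are the functions $h=H(\ep)+u$, where $u$ takes values in $X$
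and solves
\begin{equation}\label{e:red}
 \pa_t u=F(u;\ep),\qquad F(u;\ep):=-\pa_\theta\, q(H(\ep)+u;\ep).
\end{equation}
Solutions are understood to be continuous in $X$ and continuously differentiable
in $Z$. The linearization $A(\ep):=D_uF(0;\ep)\in\Lcal(X,Z)$ is also viewed as an
operator in $Z$ with domain $X$.

\begin{remark}\label{r:poly}
Since $\Hcal^1(S^1)$ is an algebra, $q$ is a continuous polynomial map from
$\Hcal^4(S^1)\times\R^2$ to $\Hcal^1(S^1)$. As $F(0;\ep)=0$, it follows that
$F(u;\ep)=\sum_{j=1}^4F_j(\ep)[u,\dots,u]$, where the bounded $j$-linear maps
$F_j(\ep)\colon X^j\to Z$ are analytic in $\ep$ and $F_1=A$.
\end{remark}

\begin{theorem}\label{t:spec}
For every sufficiently small $\delta>0$ there are holomorphic functions
$\la^\pm$ on $\{\ep\in\C^2:|\ep_1|<\delta,\ |\ep_2|<2\delta\}$ and an increasing
real analytic function $E_2\colon(-\delta,\delta)\to(-2\delta,2\delta)$ such that:
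\begin{itemize}
\item[(i)] For $\ep\in(-\delta,\delta)\times(-2\delta,2\delta)$, the operator
$A(\ep)$ generates a quasi-bounded holomorphic semigroup. Its spectrum in
$\{\Re\zeta>-b\}$ consists of the two algebraically simple isolated eigenvalues
$\la^+(\ep)$ and $\la^-(\ep)=\overline{\la^+(\ep)}$. Moreover,
$\Im\la^+(\ep)>0$ and $\la^\pm(0)=\pm\ii$.
\item[(ii)] For $\ep\in Q:=[0,\delta)\times[0,2\delta)$, the numbers
$\Re\la^\pm(\ep)$ and $\ep_2-E_2(\ep_1)$ have the same sign (negative, zero, or
positive).
\item[(iii)] $E_2(\ep_1)=\ep_1+O(\ep_1^2)$ as $\ep_1\to0$.
\end{itemize}
\end{theorem}

We prove this in Section \ref{ss:spec}. In \cite[Theorem 2.3(iii)]{KLV24} the
slope $E_2'(0)$ is given as $\frac{3b}2\bigl(1+\sqrt{1+4/b}\bigr)$. That value is
correct only for $b=1/12$, see Remark \ref{r:slope}.

To state the main theorem, put
\[
 \Omega_\pm=\{\ep\in Q:\ \pm(\ep_2-E_2(\ep_1))>0\},\qquad
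 \Ccal=C^{0,1}(S^1;X)\cap C^{1,1}(S^1;Z).
\]

\begin{theorem}\label{t:HB}
The following holds if $\delta$ is sufficiently small.
\begin{itemize}
\item[(i)] For $\ep\in\Omega_-$, the zero solution of \eqref{e:red} is
exponentially stable in $X$.
\item[(ii)] For $\ep\in\Omega_+$, it is not Lyapunov stable in $X$.
\item[(iii)] Let a $C^1$-path $s\mapsto\Ecal(s)\in\R^2$ pass from $\Omega_-$ to
$\Omega_+$ at $s=s_0$, crossing the graph of $E_2$ nontangentially. Then
\begin{equation}\label{e:transv}
 \pa_s\Re\la^\pm(\Ecal(s))\big|_{s=s_0}>0,
\end{equation}
and there is a $C^1$-map $a\mapsto(U_a,p(a),\tilde s(a))\in\Ccal\times\R^2$,
defined near $a=0$, with the following properties.
\begin{itemize}
\item[(a)] $U_0=0$, \ $\tilde s(0)=s_0$, \ and \ $p(0)=2\pi/\Im\la^+(\Ecal(s_0))$.
\item[(b)] For $a\ne0$ the loop $U_a\colon S^1\to X$ is injective, and
$u(t)=U_a(2\pi t/p(a))$ is a solution of \eqref{e:red} with
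$\ep=\Ecal(\tilde s(a))$ and with minimal period $p(a)$.
\item[(c)] The functions $p$ and $\tilde s$ are even, and $U_{-a}=U_a(\cdot+\pi)$.
\item[(d)] For every small $a_0>0$ there is $\eta_0>0$ such that the following
holds. If $U(2\pi t/P)$ is a nonstationary solution of \eqref{e:red} with
$\ep=\Ecal(s)$, $U\in\Ccal$, and
$\|U\|_{\Ccal}+|P-p(0)|+|s-s_0|<\eta_0$, then $s=\tilde s(a)$, $P=p(a)$, and $U$
is a time shift of $U_a$, for some $a\in(0,a_0]$.
\end{itemize}
In particular, for suitable $s$ arbitrarily close to $s_0$, equation
\eqref{e:PDE} with $\ep=\Ecal(s)$ has nonstationary time-periodic solutions $h$
with arbitrarily small $\sup_{t,\theta}|h-H(\Ecal(s))|$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{ss:HB}. Together with Theorem \ref{t:spec},
statement (iii) spells out that a Hopf bifurcation takes place on $\Ecal$ in the
sense of \cite[Definitions 3.4--3.6]{KLV24}.

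\section{Cycles of a damped equation}\label{s:damped}

\subsection{The unperturbed operator}

By \eqref{e:symbols}, the operator $A(0)=-\pa_\theta(I+B)$ is diagonal:
\[
 A(0)e_n=\nu_ne_n,\qquad \nu_n=\ii n-b(n^4-n^2),\qquad n\neq0 .
\]
Put $\rho=\frac12\min\{1,b\}$. Let $\Re\zeta\ge-b$, and in the case $n=\pm1$
assume also that $|\zeta-\nu_n|\ge\rho$. Then
\begin{equation}\label{e:gap}
 |\zeta-\nu_n|\ge c\,(|\zeta|+n^4).
\end{equation}
Indeed, $\Re(\zeta-\nu_n)\ge b(n^4-n^2-1)\ge bn^4/2$ for $|n|\ge2$. So
$|\zeta-\nu_n|\ge\rho n^4$ in all cases, and it remains to use
$|\zeta|\le|\zeta-\nu_n|+(1+b)n^4$.

For real functions $U=\sum_{m\in\Z,\,n\ne0}U_{m,n}\ee^{\ii m\tau}e_n(\theta)$ of a
rescaled time $\tau\in S^1$ and for $k=1,2$, we use the spaces
\[
 \Xcal_k=\Hcal^k(S^1;X)\cap\Hcal^{k+1}(S^1;Z),\qquad \Zcal_k=\Hcal^k(S^1;Z),
\]
with the norms
\[
 \|U\|_{\Xcal_k}^2=\sum(1+m^2)^k(|m|+n^4)^2|U_{m,n}|^2,\qquad
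 \|U\|_{\Zcal_k}^2=\sum(1+m^2)^k|U_{m,n}|^2 .
\]
The only reason for taking two values of $k$ is the chain of continuous embeddings
\begin{equation}\label{e:emb}
 \Xcal_2\subset C^1(S^1;X)\cap C^2(S^1;Z)\subset\Ccal\subset\Xcal_1 .
\end{equation}

The operator $T=\pa_\tau-A(0)\in\Lcal(\Xcal_k,\Zcal_k)$ multiplies $U_{m,n}$ by
$\ii m-\nu_n$. This number vanishes for $m=n=\pm1$, and \eqref{e:gap} with
$\zeta=\ii m$ applies to all other pairs $(m,n)$. Let $\Xcal_k^\perp$ and
$\Zcal_k^\perp$ be the subspaces defined by $U_{1,1}=U_{-1,-1}=0$, and let
$W_0=\cos(\tau-\theta)$. Then
\begin{equation}\label{e:T}
 \ker T=\operatorname{span}\{W_0,\pa_\tau W_0\},\qquad
 T\colon\Xcal_k^\perp\to\Zcal_k^\perp\ \text{ is an isomorphism.}
\end{equation}

\subsection{Damping as a function of the amplitude}

Substituting $u(t)=aW(\om t)$ into the damped equation $\pa_tu+\mu u=F(u;\ep)$ and
dividing by $a$, we arrive at
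\begin{equation}\label{e:damped}
 \om\,\pa_\tau W+\mu W=\sum_{j=1}^4a^{j-1}F_j(\ep)[W,\dots,W].
\end{equation}
This equation also makes sense for $a=0$, where its right-hand side is $A(\ep)W$.

\begin{proposition}\label{p:damped}
On a ball $\Ncal\subset\R\times\R^2$ centered at $0$ there is a real analytic map
$(a,\ep)\mapsto(W,\om,\mu)\in(W_0+\Xcal_2^\perp)\times\R^2$ that solves
\eqref{e:damped}, equals $(W_0,1,0)$ at $0$, and has the following properties.
\begin{itemize}
\item[(i)] The functions $\om$ and $\mu$ are even in $a$, and
$W(-a,\ep)(\tau)=-W(a,\ep)(\tau+\pi)$. Each loop $W(a,\ep)\colon S^1\to X$ is
injective.
\item[(ii)] There is $\eta>0$ such that, whenever $U\in\Xcal_1\setminus\{0\}$ and
$\om_*\in\R$ satisfy
\[
 \om_*\pa_\tau U=F(U;\ep),\qquad \|U\|_{\Xcal_1}+|\om_*-1|+|\ep|<\eta,
\]
there is $a$ with $0<a\le C\|U\|_{\Xcal_1}$ and $(a,\ep)\in\Ncal$ for which
$\mu(a,\ep)=0$, $\om(a,\ep)=\om_*$, and $U$ is a time shift of $aW(a,\ep)$.
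\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. Existence.}
Write $W=W_0+V$, and let $\Phi(V,\om,\mu;a,\ep)$ be the left-hand side of
\eqref{e:damped} minus the right-hand side. By the Leibniz rule and the embedding
$\Hcal^1(S^1;X)\subset C(S^1;X)$, a bounded multilinear map $X^j\to Z$ acts
boundedly from $\Xcal_k^j$ to $\Zcal_k$. So Remark \ref{r:poly} shows that $\Phi$
is analytic for $V\in\Xcal_k^\perp$, with values in $\Zcal_k$. We have
$\Phi(0,1,0;0,0)=TW_0=0$, and the derivative with respect to $(V,\om,\mu)$ at this
point is
\[
 (\dot V,\dot\om,\dot\mu)\mapsto T\dot V+\dot\om\,\pa_\tau W_0+\dot\mu\,W_0 .
\]
By \eqref{e:T}, this is an isomorphism from $\Xcal_k^\perp\times\R^2$ onto
$\Zcal_k=\Zcal_k^\perp\oplus\ker T$.

The implicit function theorem for $k=1$ gives a ball $\Ncal$ and a ball
$\Ocal\subset\Xcal_1^\perp\times\R^2$ centered at $(0,1,0)$ such that
$\Phi(\,\cdot\,;a,\ep)$ has exactly one zero in $\Ocal$ for each
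$(a,\ep)\in\Ncal$. For $k=2$ it gives an analytic family of zeros in
$\Xcal_2^\perp\times\R^2$. After shrinking $\Ncal$, this family lies in $\Ocal$,
so the two coincide.

\emph{Step 2. Proof of (i).}
Equation \eqref{e:damped} is invariant under $(a,W)\mapsto(-a,-W(\cdot+\pi))$.
This substitution fixes $W_0$ and preserves $\Ocal$, so uniqueness gives the
symmetries. If $\Ncal$ is small, the plane curve $\tau\mapsto(W(\tau)|e_1)$ is
$C^1$-close to $(W_0(\tau)|e_1)=\frac12\ee^{\ii\tau}$. Its argument is then
strictly increasing with total increment $2\pi$, so $W$ is injective.

\emph{Step 3. Proof of (ii).}
Time shifts rotate the plane $\ker T$. After such a shift, $U=aW_0+U^\perp$ with
$0\le a\le C\|U\|_{\Xcal_1}$ and $U^\perp\in\Xcal_1^\perp$. The equation for $U$
reads
\[
 TU^\perp=(1-\om_*)\pa_\tau U+(A(\ep)-A(0))U+\sum_{j=2}^4F_j(\ep)[U,\dots,U].
\]
Hence \eqref{e:T} gives
$\|U^\perp\|_{\Xcal_1}\le C\eta\,(a+\|U^\perp\|_{\Xcal_1})$, and so
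$\|U^\perp\|_{\Xcal_1}\le2C\eta a$ if $\eta$ is small. In particular $a>0$, because
$U\ne0$. For small $\eta$ we thus have $(a,\ep)\in\Ncal$, and
$(U^\perp/a,\om_*,0)$ is a zero of $\Phi(\,\cdot\,;a,\ep)$ in $\Ocal$. It must be
the zero found in Step 1.
\end{proof}

\section{Proof of Theorem \ref{t:steady}}\label{s:steady}

We argue as in \cite{KLV24}, but need only the first-order term. The polynomial
map $q\colon\Hcal^4(S^1)\times\R^2\to\Hcal^1(S^1)$ satisfies $q(1;0)=1$ and
$D_hq(1;0)=I+B$. The symbol $1+\ii b(n^3-n)$ of this operator is comparable in
modulus to $1+|n|^3$, so $I+B\colon\Hcal^4\to\Hcal^1$ is an isomorphism. The
implicit function theorem yields existence, local uniqueness, and analyticity.
Positivity for small $\ep$ follows from $\Hcal^4(S^1)\subset C(S^1)$. The term $H_1$
of first order in $\ep$ solves $(I+B)H_1=\frac{\ep_1}3\cos\theta$. Since
$B\cos\theta=0$, we obtain \eqref{e:H}. \qed

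\section{The bifurcation curve of the rimming-flow equation}

\subsection{Proof of Theorem \ref{t:spec}}\label{ss:spec}

\emph{Step 1. The critical eigenvalues.}
Take $a=0$ in Proposition \ref{p:damped} and put
\[
 \la^\pm(\ep)=\mu(0,\ep)\pm\ii\,\om(0,\ep),\qquad
 \psi=\frac1\pi\int_0^{2\pi}W(0,\ep)(\tau)\,\ee^{-\ii\tau}\dd\tau .
\]
The power series of $\la^\pm$ extend these functions holomorphically to a
neighborhood of $0$ in $\C^2$, and $\la^\pm(0)=\pm\ii$. From now on $\ep$ is real.
Integrating \eqref{e:damped} against $\ee^{-\ii\tau}$, we find
\begin{equation}\label{e:eig}
 A(\ep)\psi=\la^+(\ep)\psi,\qquad \psi=e_1+\chi,\qquad (\chi|e_1)=0,\qquad
 \|\chi\|_{X}=O(|\ep|).
\end{equation}
Since $A(\ep)$ is real, $\la^-(\ep)$ is an eigenvalue as well.

\smallskip
\emph{Step 2. Proof of (i).}
On the set $\Sigma=\{\Re\zeta\ge-b,\ |\zeta-\ii|\ge\rho,\ |\zeta+\ii|\ge\rho\}$,
inequality \eqref{e:gap} shows that the resolvent exists for $\ep=0$ and satisfies
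\begin{equation}\label{e:res}
 \|(\zeta-A(\ep))^{-1}\|_{\Lcal(Z,X)}
 +|\zeta|\,\|(\zeta-A(\ep))^{-1}\|_{\Lcal(Z)}\le C,\qquad\zeta\in\Sigma .
\end{equation}
As $\|A(\ep)-A(0)\|_{\Lcal(X,Z)}=O(|\ep|)$, a Neumann series extends this to all
small $\ep$, with a resolvent that is continuous in $\ep$ uniformly on $\Sigma$.
In particular, $A(\ep)$ is closed and its graph norm is equivalent to the norm of
$X$. A densely defined operator whose resolvent is bounded by $C/|\zeta|$ on a
right half-plane generates a quasi-bounded holomorphic semigroup
\cite[Proposition 2.1.11]{L12}.

The Riesz projections of $A(\ep)$ for the circles $|\zeta\mp\ii|=\rho$, which lie
in $\Sigma$, are continuous in $\ep$. They therefore keep the rank $1$ that they
have at $\ep=0$. So each of the two discs contains exactly one point of the
spectrum, and this point is a simple eigenvalue \cite[Section III.6]{Kato}. By
Step 1, these eigenvalues are $\la^\pm(\ep)$.

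\smallskip
\emph{Step 3. The growth rate $\rla(\ep):=\Re\la^\pm(\ep)=\mu(0,\ep)$.}
For $h=H$, the bracket in \eqref{e:q} equals $(1-H)/H^3$. Therefore
\[
 A(\ep)v=-\pa_\theta\Bigl(\bigl(\tfrac3H-2\bigr)v
   +H^3\bigl(Bv+\ep_2\sin(\theta)\,\pa_\theta v\bigr)\Bigr).
\]
Since $Be_1=0$, this gives
$(A(\ep)e_1|e_1)=\ii\,(\frac3H-2\,|\,1)+\ep_2\,(H^3|\sin\theta)$. The first term is
purely imaginary, and the second is $O(|\ep|^3)$ by \eqref{e:H}. Formula \eqref{e:H}
also gives $A(\ep)=A(0)+A_1+O(|\ep|^2)$ in $\Lcal(X,Z)$, where
\[
 A_1v=-\pa_\theta\bigl(\ep_1\cos(\theta)(Bv-v)
   +\ep_2\sin(\theta)\,\pa_\theta v\bigr).
\]
By \eqref{e:eig}, we have $\la^+=(A(\ep)e_1|e_1)+(A(\ep)\chi|e_1)$ and
$(A(0)\chi|e_1)=0$. Hence
\begin{equation}\label{e:r0}
 \rla(\ep)=\Re\,(A_1\chi|e_1)+O(|\ep|^3).
\end{equation}
From $\cos(\theta)e_n=\frac12(e_{n+1}+e_{n-1})$,
$\sin(\theta)\pa_\theta e_n=\frac n2(e_{n+1}-e_{n-1})$, and \eqref{e:symbols}, we
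read off
\[
 A_1e_1=\ii(\ep_2-\ep_1)\,e_2,\qquad
 (A_1e_2|e_1)=-\ii\bigl(\tfrac12\ep_1+\ep_2-3\ii b\,\ep_1\bigr).
\]
The component of the eigenvalue equation orthogonal to $e_1$ is
$(\ii-A(0))\chi=A_1e_1+O(|\ep|^2)$. On the complement of $e_1$, the operator
$\ii-A(0)$ has a bounded inverse from $Z$ to $X$ by \eqref{e:gap}. As
$\ii-\nu_2=12b-\ii$, we get
\[
 \chi=\frac{\ii(\ep_2-\ep_1)}{12b-\ii}\,e_2+O(|\ep|^2).
\]
Now \eqref{e:r0} becomes
\begin{equation}\label{e:r}
\begin{split}
 \rla(\ep)&=(\ep_2-\ep_1)\,
   \Re\frac{\frac12\ep_1+\ep_2-3\ii b\,\ep_1}{12b-\ii}+O(|\ep|^3)\\
 &=c_b\,(\ep_2-\ep_1)(3\ep_1+4\ep_2)+O(|\ep|^3),
 \qquad c_b:=\frac{3b}{1+144b^2}.
\end{split}
\end{equation}

\smallskip
\emph{Step 4. Proof of (ii) and (iii).}
The power series of $\rla$ starts with quadratic terms. So
$R(\ep_1,\kappa)=\ep_1^{-2}\,\rla(\ep_1,\kappa\ep_1)$ is analytic near
$\{0\}\times[\frac12,\frac32]$, and on this segment
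\[
 R(0,\kappa)=c_b(\kappa-1)(3+4\kappa),\qquad
 \pa_\kappa R(0,\kappa)=c_b(8\kappa-1)>0 .
\]
For small $|\ep_1|$, the function $R(\ep_1,\cdot)$ thus has a positive derivative on
$[\frac12,\frac32]$ and exactly one zero $\kappa(\ep_1)$ there. This zero is
analytic in $\ep_1$, and $\kappa(0)=1$. The function
$E_2(\ep_1):=\ep_1\kappa(\ep_1)$ satisfies (iii) and is increasing near $0$.
Statement (ii) holds in the sector $|\ep_2-\ep_1|\le\ep_1/2$, and
\begin{equation}\label{e:grad}
 (\pa_{\ep_2}\rla)(\ep_1,E_2(\ep_1))
 =\ep_1\,\pa_\kappa R(\ep_1,\kappa(\ep_1))>0\qquad\text{for }0<\ep_1<\delta .
\end{equation}
In the rest of $Q$, the quadratic term in \eqref{e:r} has modulus at least
$c|\ep|^2$. There, for small $\delta$, both $\rla(\ep)$ and $\ep_2-E_2(\ep_1)$ have
the sign of $\ep_2-\ep_1$. \qed

\begin{remark}\label{r:slope}
By \eqref{e:r}, the quadratic part of $(1+144b^2)\rla$ is
$-9b\ep_1^2-3b\ep_1\ep_2+12b\ep_2^2$. The calculation in
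\cite[Section 5.2]{KLV24} gives the same first two terms, but $\ep_2^2$ as the
third. In the notation used there, the coefficient of $\ep_2^2$ in $-\ii\la^+$ is
$-(\psi_{0,1}|\ee^{-2\ii\theta})=(1-12\ii b)/(1+144b^2)$, and a factor $\ii$ is
lost in the passage to $\la^+_{0,2}$. Restoring it gives
$\la_{0,2}^+=(12b+\ii)/(1+144b^2)$, in agreement with \eqref{e:r}. The qualitative
conclusions of \cite{KLV24} are not affected.
\end{remark}

\subsection{Proof of Theorem \ref{t:HB}}\label{ss:HB}

\emph{Step 1. Proof of (i) and (ii).}
The principle of linearized stability \cite[Theorems 9.1.2 and 9.1.3]{L12} reads
as follows. Let $A$ generate a holomorphic semigroup in a Banach space $Z$, with
dense domain $X$ and with graph norm equivalent to the norm of $X$. Let
$G\colon X\to Z$ have a locally Lipschitz derivative, with $G(0)=0$ and $DG(0)=0$.
Consider the equation $\pa_tu=Au+G(u)$.
\begin{itemize}
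\item If $\sup\Re\sigma(A)<0$, there are $M,\gamma>0$ such that, for all small
$u(0)\in X$, the solution is global and
$\|u(t)\|_X+\|\pa_tu(t)\|_Z\le M\ee^{-\gamma t}\|u(0)\|_X$.
\item If $\sigma(A)\cap\{\Re\zeta>0\}$ is nonempty and has positive distance from
$\ii\R$, then zero is unstable in $X$. More precisely, a nontrivial solution on
$(-\infty,0]$ tends to $0$ in $X$ as $t\to-\infty$.
\end{itemize}
The assumptions on $A=A(\ep)$ were verified in Step 2 of Section \ref{ss:spec}, and
those on $G=F(\cdot\,;\ep)-A(\ep)$ follow from Remark \ref{r:poly}. By Theorem
\ref{t:spec}, the first case occurs in $\Omega_-$ and the second in $\Omega_+$.

\smallskip
\emph{Step 2. Transversality.}
The crossing point $\Ecal(s_0)$ is not the origin. Otherwise both components of
$\Ecal$, which are nonnegative near $s_0$, would have a minimum at $s_0$, and
$\Ecal'(s_0)$ would vanish. By \eqref{e:grad}, $\nabla\rla(\Ecal(s_0))$ is therefore
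a nonzero normal vector to the graph of $E_2$. Since the crossing is nontangential,
$(\rla\circ\Ecal)'(s_0)\ne0$. As $\rla\circ\Ecal$ passes from negative to positive
values, \eqref{e:transv} follows.

\smallskip
\emph{Step 3. The branch of cycles.}
Take $\Ncal$ and $\eta$ from Proposition \ref{p:damped}. Let $\delta$ be so small
that
\begin{equation}\label{e:delta}
 (0,\ep)\in\Ncal\quad\text{and}\quad|\om(0,\ep)-1|+|\ep|<\eta
 \qquad\text{for all }\ep\in Q.
\end{equation}
The $C^1$-function $g(a,s)=\mu(a,\Ecal(s))$ is even in $a$, and
$g(0,s)=\rla(\Ecal(s))$. Thus $g(0,s_0)=0$ and $\pa_sg(0,s_0)>0$. By the implicit
function theorem, the zeros of $g$ near $(0,s_0)$ form the graph of an even
$C^1$-function $s=\tilde s(a)$. Define
\[
 U_a=a\,W\bigl(a,\Ecal(\tilde s(a))\bigr),\qquad
 p(a)=2\pi\big/\om\bigl(a,\Ecal(\tilde s(a))\bigr).
\]
The map $a\mapsto U_a$ is of class $C^1$ in $\Xcal_2$, hence in $\Ccal$ by
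\eqref{e:emb}. Property (a) holds by construction. The damping vanishes along the
branch, so \eqref{e:damped} and Proposition \ref{p:damped}(i) give (b) and (c). The
bound $\sup_{\tau,\theta}|U_a|\le C|a|$ gives the last assertion of the theorem.

Finally, let $(U,P,s)$ be as in (d). If $\eta_0$ is small, then \eqref{e:emb} and
\eqref{e:delta} allow us to apply Proposition \ref{p:damped}(ii) with
$\om_*=2\pi/P$ and $\ep=\Ecal(s)$. We obtain $a\in(0,C\eta_0]$ such that $g(a,s)=0$,
$\om(a,\Ecal(s))=2\pi/P$, and $U$ is a time shift of $aW(a,\Ecal(s))$. For small
$\eta_0$ this forces $a\le a_0$ and $s=\tilde s(a)$, which proves (d). \qed

\end{document}
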